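\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\dq}{\mathcal{D}}
\newcommand{\lvee}{\mathbin{\widetilde{\vee}}}

\begin{document}

\title[Presentations of Gaussian quandles]{A short proof of the presentation theorem for Gaussian quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Dhanwani, Raundal and Singh on finite presentations of Dehn quandles of Gaussian groups. The group acts on the quandle defined by the proposed relations, and we show that an element of this quandle whose image in the group is positive must be a generator. The proof uses only three of the four hypotheses of the theorem. It also shows that the fourth is automatic, and that all the monoids concerned are Garside monoids.
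\end{abstract}

\maketitle

\section{Introduction}
Quandles axiomatise conjugation in groups, and entered knot theory through the works of Joyce \cite{Joyce} and Matveev \cite{Matveev}. The conjugates of a subset $S$ of a group $G$ form a quandle $\dq(S^G)$, named the Dehn quandle in \cite{DRS-Dehn}. Free quandles, Coxeter quandles and quandles of non-separating curves on closed orientable surfaces all arise in this way. A presentation of $G$ does not immediately yield one of $\dq(S^G)$, since the quandle relations must also account for all the ways in which one generator is conjugated to another.
\par

For braid groups with their standard generators, a presentation was found by Kamada and Matsumoto \cite{KM}. Drawing on this and on an earlier work of Kamada \cite{Kamada}, Dhanwani, Raundal and Singh \cite[Theorem 2.20]{DRS} obtained a finite presentation of $\dq(S^G)$ when $G$ is the group of fractions of a right Gaussian monoid $M$ generated by $S$. They impose three conditions on pairs of generators, and a fourth that involves every element of $M$. Their proof, the only one we know in this generality, passes through eight lemmas and an intermediate theorem. It introduces moves on words of the form $x^{-1}sx$, and shows that these moves detect equality in $G$ by means of two inductions, a decomposition into fractions and the fourth condition. The moves are then exchanged for a second system of moves, which is translated into quandle relations. A separate argument verifies the fourth condition for Garside monoids.
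\par

We work directly in the quandle $Q$ defined by the proposed relations, and prove a single statement: \emph{an element of $Q$ whose image in $G$ lies in $M$ is a generator}. The group $G$ acts on $Q$, and a short induction proves the statement for those elements that $M$ can move into $S$. The same induction, applied to the least common multiple $\Delta$ of $S$, shows that $\Delta$ permutes $S$. It follows that $M$ can move every element into $S$. No moves on words are needed, and the fourth condition is never used.
\par

The tools are not new. The action of a group on a quandle is the viewpoint of augmented quandles \cite{Joyce}. The two cases of our induction are those of \cite[Lemmas 2.15 and 2.16]{DRS}. Such factorisations of positive conjugators are familiar from work on ribbons \cite{Godelle, Paris} and centralisers \cite{DMM, FGM}, as is their stability under least common multiples (see \cite[Section 6]{DM}). Trading inverses for a fundamental element $\Delta$ is due to Garside \cite{Garside}. Our contribution is the reduction to the statement above, together with the observation that the conditions on pairs of generators already produce such a $\Delta$.
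\par

Section \ref{sec-gaussian} contains the proof of the presentation theorem (Theorem \ref{thm-right}). We then deduce that $M$ is a Garside monoid satisfying the fourth condition (Corollary \ref{cor-garside}), and obtain the left-handed theorem by duality (Theorem \ref{thm-left}). In Section \ref{sec-general}, the same action gives a brief proof of the presentation in terms of centralisers from \cite[Theorem 3.1]{DRS} (Theorem \ref{thm-centraliser}). The only result that these proofs take from the literature is Ore's embedding theorem.
\medskip

\section{Presentations of Gaussian quandles}\label{sec-gaussian}

A {\it quandle} is a set $Q$ with an operation $*$ such that, for each $p\in Q$, we have $p*p=p$ and the map $R_p\colon q\mapsto q*p$ is an automorphism of $(Q,*)$. We put $q*^{-1}p=R_p^{-1}(q)$, and read unbracketed products from the left. If $S\subseteq Q$, then a word $w=s_1^{e_1}\cdots s_n^{e_n}$, with $s_i\in S$ and $e_i=\pm1$, acts on $Q$ by the automorphism
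$$w\cdot q=q*^{e_n}s_n*^{e_{n-1}}\cdots*^{e_1}s_1.$$
This is a left action. For a non-empty subset $S$ of a group $G$, the {\it Dehn quandle} $\dq(S^G)$ consists of the conjugates of elements of $S$, with $q*p=pqp^{-1}$. In this quandle, $w\cdot q=wqw^{-1}$.

\subsection{Preliminaries on Gaussian monoids}
Our terminology is that of \cite{DRS}. An {\it atom} of a monoid $M$ is a non-identity element that is not a product of two non-identity elements. We call $M$ {\it atomic} if it has finitely many atoms, they generate $M$, and the factorisations of each $x\in M$ into atoms have a greatest length $\nu(x)$. Then $\nu(xy)\geq\nu(x)+\nu(y)$, so that $\nu(1)=0$ and
\begin{equation}\label{eq-norm}
\nu(y)<\nu(dy)\quad\text{whenever } d\neq1.
\end{equation}
Write $x\leq y$ if $y\in xM$, and $x\leq_R y$ if $y\in Mx$. An atomic monoid that is cancellative on both sides is {\it right Gaussian} if $(M,\leq)$ is a lattice, and {\it left Gaussian} if $(M,\leq_R)$ is a lattice. A {\it Garside monoid} is one that is both right and left Gaussian and has a {\it Garside element}, that is, an element whose left divisors and right divisors form the same finite generating set.
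\par

Let $M$ be right Gaussian. We denote the join of $x$ and $y$ by $x\vee y$, and define $x\backslash y$ by $x\vee y=x(x\backslash y)$. Ore's theorem \cite[Theorem 1.23]{CP} states that a cancellative monoid in which any two elements have a common right multiple embeds in its group of fractions. Thus $M$ is a submonoid of its group of fractions $G$, and $x\leq y$ means that $x^{-1}y\in M$. Every homomorphism from $M$ to a group extends to $G$.
\par

Let $S$ be a finite generating set of $M$, and $S^*$ the free monoid on $S$. For distinct $s,t\in S$, fix any word $f(s,t)\in S^*$, possibly empty, that represents $s\backslash t$. We need the standard presentation of $G$ due to Dehornoy and Paris \cite[Theorem 4.1]{DP}, and recall its proof for completeness.

\begin{proposition}\label{prop-group}
Let $\rho$ be a homomorphism from $S^*$ to a group, with $\rho(sf(s,t))=\rho(tf(t,s))$ for all distinct $s,t\in S$. If $1\in S$, assume also that $\rho$ is trivial on this letter. Then $\rho$ induces a homomorphism on $G$.
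\end{proposition}

\begin{proof}
We show by induction on $\nu(x)$ that two words representing $x\in M$ have the same image. Delete any letters equal to $1$. If $x=1$, both words are now empty. Otherwise, write them as $sv$ and $tw$ with $s,t\in S$. By \eqref{eq-norm}, the induction hypothesis applies to $s^{-1}x$ and $t^{-1}x$, which settles the case $s=t$. If $s\neq t$, choose $z\in S^*$ representing $(s\vee t)^{-1}x$. Then
$\rho(sv)=\rho(sf(s,t)z)=\rho(tf(t,s)z)=\rho(tw)$.
\end{proof}

\subsection{Presentations of right Gaussian quandles}
We keep the notation $M$, $S$, $G$ and $f$, and assume the following for all $s,t\in S$:
\begin{enumerate}[(i)]
\item if $s\leq t$, then $\alpha(s,t):=(s\backslash t)s$ belongs to $S$;
\item $s\backslash t\leq s\vee t$;
\item $\beta(s,t):=(s\backslash t)\backslash(s\vee t)$ belongs to $S$.
\end{enumerate}
In the group $G$, these definitions read
\begin{equation}\label{eq-conjugates}
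\alpha(s,t)=s^{-1}ts\qquad\text{and}\qquad\beta(s,t)=(s\backslash t)^{-1}s(s\backslash t).
\end{equation}
The next theorem is proved in \cite[Theorem 2.20]{DRS} for pairs $(M,S)$ of {\it type $\mathcal{R}_1$}. These satisfy one more condition, which we do not assume. In the numbering of that paper, it is:
\begin{enumerate}
\item[(v)] for all $s\in S$ and $x\in M$, some $y\in M$ satisfies $xy\leq sxy$.
\end{enumerate}

\begin{theorem}\label{thm-right}
Let $M$ be a right Gaussian monoid with group of fractions $G$, and let $S$ be a finite generating set of $M$ satisfying {\rm (i)--(iii)}. Then $\dq(S^G)$ is presented by the generators $S$ and the relations
\begin{enumerate}[(1)]
\item $s\cdot\alpha(s,t)=t$\quad if $s\leq t$,
\item $f(s,t)\cdot\beta(s,t)=s$,
\item $\big(sf(s,t)\big)\cdot u=\big(tf(t,s)\big)\cdot u$,
\end{enumerate}
where $s,t,u\in S$ and $s\neq t$.
\end{theorem}

Let $Q$ be the quandle with this presentation. The relations hold in $\dq(S^G)$, by \eqref{eq-conjugates} and because both words in (3) represent $s\vee t$. Hence there is a homomorphism $\pi\colon Q\to\dq(S^G)$ that is the identity on $S$, and we regard $S$ as a subset of both quandles.
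\par

Automorphisms of $Q$ that agree on $S$ are equal. So (3) says that $sf(s,t)$ and $tf(t,s)$ act alike on $Q$, and if $1\in S$, then (1) says that this letter acts trivially. By Proposition \ref{prop-group}, the action of words on $Q$ is therefore an action of $G$.
\par

The proof uses two lemmas. The first is formal, and we state it for arbitrary groups.

\begin{lemma}\label{lem-action}
Let $S$ generate both a group $G$ and a quandle $Q$, and let $\pi\colon Q\to\dq(S^G)$ be a homomorphism that is the identity on $S$. Suppose that the action of words on $Q$ factors through $G$. Then
$$\pi(g\cdot q)=g\pi(q)g^{-1}\qquad\text{and}\qquad Q=G\cdot S.$$
If, moreover, $\pi^{-1}(S)=S$, then $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
The first formula holds for $g\in S$, and hence for all $g$. The set $G\cdot S$ is a subquandle, since $q*^{\pm1}(g\cdot s)=(gs^{\pm1}g^{-1})\cdot q$. It contains $S$, so it equals $Q$. The first formula also shows that $\pi$ is onto. Finally, if $\pi(q)=\pi(g\cdot s)$, then $\pi(g^{-1}\cdot q)=s$. When $\pi^{-1}(S)=S$, this forces $g^{-1}\cdot q=s$, that is, $q=g\cdot s$.
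\end{proof}

We return to the quandle $Q$ of the theorem, and set
$$X=\{q\in Q\mid x\cdot q\in S\text{ for some }x\in M\}.$$

\begin{lemma}\label{lem-descent}
If $q\in X$ and $\pi(q)\in M$, then $q\in S$.
\end{lemma}

\begin{proof}
Choose $x\in M$ with $\nu(x)$ least such that $s:=x\cdot q$ lies in $S$. Applying $\pi$ gives $sx=x\pi(q)$, and so $x\leq sx$. Suppose that $x\neq1$, and take $t\in S$ with $1\neq t\leq x$. We find $d\in M$ such that $1\neq d\leq x$ and $d^{-1}\cdot s\in S$.
\begin{itemize}
\item If $t\leq s$, take $d=t$. Then $d^{-1}\cdot s=\alpha(t,s)$, by relation (1) if $t\neq s$ and by $s*s=s$ if $t=s$.
\item If $t\nleq s$, take $d=s\backslash t\neq1$. Since $s\leq sx$ and $t\leq x\leq sx$, we have $sd=s\vee t\leq sx$, and hence $d\leq x$. Relation (2) gives $d^{-1}\cdot s=\beta(s,t)$.
\end{itemize}
Now $d^{-1}x\in M$ also moves $q$ into $S$, and $\nu(d^{-1}x)<\nu(x)$ by \eqref{eq-norm}. This contradiction shows that $x=1$.
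\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-right}]
It suffices to show that $X=Q$, for then Lemma \ref{lem-descent} gives $\pi^{-1}(S)=S$ and Lemma \ref{lem-action} applies.
\par

Let $\Delta$ be the join of all the elements of $S$. For $s,t\in S$, condition (ii) gives
$$t\leq s\vee t=s(s\backslash t)\leq s(s\vee t)\leq s\Delta.$$
Taking the join over $t$, we get $\Delta\leq s\Delta$. Thus the element $\Delta^{-1}\cdot s$ of $X$ has image $\Delta^{-1}s\Delta\in M$, and it lies in $S$ by Lemma \ref{lem-descent}. Since $S$ is finite, it follows that $\Delta\cdot S=S$. Applying $\pi$, we obtain
\begin{equation}\label{eq-delta}
\Delta S\Delta^{-1}=S,\qquad\text{and hence}\qquad\Delta M\Delta^{-1}=M.
\end{equation}

Let $q\in X$, say $x\cdot q\in S$ with $x\in M$. For any $y\in M$, the elements
$$(xy)\cdot(y^{-1}\cdot q)=x\cdot q\qquad\text{and}\qquad(\Delta x\Delta^{-1})\cdot(\Delta\cdot q)=\Delta\cdot(x\cdot q)$$
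lie in $S$. So $X$ is mapped into itself by $M^{-1}$ and by $\Delta$. These generate $G$ as a monoid, because each $s\in S$ equals $\Delta y^{-1}$ with $y=s^{-1}\Delta\in M$. As $X$ contains $S$, we conclude that $X=G\cdot S=Q$.
\end{proof}

The element $\Delta$ also explains why condition (v) was not needed.

\begin{corollary}\label{cor-garside}
Under the hypotheses of Theorem \ref{thm-right}, condition {\rm (v)} holds. Moreover, $M$ is a Garside monoid, and the join $\Delta$ of $S$ is a Garside element with $S\Delta=\Delta S$.
\end{corollary}

\begin{proof}
We use \eqref{eq-delta} throughout. If $x$ is a product of $n$ elements of $S$, then $x^{-1}\Delta^n\in M$. This follows by induction on $n$ from $s^{-1}\Delta^n\in M\Delta^{n-1}=\Delta^{n-1}M$. Taking $y=x^{-1}\Delta^n$ gives $xy=\Delta^n\leq s\Delta^n=sxy$, which is (v).
\par

The elements $x^{-1}\Delta^n$ and $\Delta^nx^{-1}$ are conjugate by $\Delta^n$, so $\Delta^n$ has the same left and right divisors. The divisors of $\Delta$ include $S$, and they are finite in number, being products of at most $\nu(\Delta)$ atoms.
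\par

It remains to see that $(M,\leq_R)$ is a lattice. Any $x,y\in M$ divide some $\Delta^n$. The map $z\mapsto\Delta^nz^{-1}$ permutes the divisors of $\Delta^n$, and turns $\leq_R$ into the reverse of $\leq$. Since these divisors are closed under $\vee$, the elements $x$ and $y$ have a greatest common right divisor. They also have the common left multiple $\Delta^n$, so we may choose a common left multiple $m$ with $\nu(m)$ least. The greatest common right divisor of $m$ and any other common left multiple $m'$ is again a common left multiple of $x$ and $y$. It equals $m$ by \eqref{eq-norm}, and so $m\leq_Rm'$.
\end{proof}

\begin{remark}
The types $\mathcal{R}_2$ and $\mathcal{R}_3$ of \cite{DRS} are defined by (i)--(iii) together with a Garside hypothesis. Type $\mathcal{R}_3$ requires $M$ to be Garside with $S\Delta=\Delta S$ for some Garside element $\Delta$, and type $\mathcal{R}_2$ requires $(M,S)$ to be a quotient of a pair with this property. By Corollary \ref{cor-garside}, the types $\mathcal{R}_1$, $\mathcal{R}_2$ and $\mathcal{R}_3$ coincide.
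\end{remark}

\subsection{Presentations of left Gaussian quandles}
In a left Gaussian monoid, denote the join for $\leq_R$ by $x\lvee y$, and define $x/y$ by $x\lvee y=(x/y)y$. The following is \cite[Theorem 2.28]{DRS}, with the mirror image of (v) removed from its hypotheses.

\begin{theorem}\label{thm-left}
Let $M$ be a left Gaussian monoid with group of fractions $G$ and finite generating set $S$. Suppose, for all $s,t\in S$, that $s/t\leq_Rs\lvee t$, that $\beta'(s,t):=(s\lvee t)/(s/t)$ lies in $S$, and that $\alpha'(s,t):=t(s/t)$ lies in $S$ when $t\leq_Rs$. Let $f(s,t)\in S^*$ represent $s/t$. Then $\dq(S^G)$ is presented by the generators $S$ and the relations
\begin{enumerate}[(1)]
\item $t\cdot s=\alpha'(s,t)$\quad if $t\leq_Rs$,
\item $f(s,t)\cdot t=\beta'(s,t)$,
\item $\big(f(s,t)t\big)\cdot u=\big(f(t,s)s\big)\cdot u$,
\end{enumerate}
where $s,t,u\in S$ and $s\neq t$.
\end{theorem}

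\begin{proof}
Theorem \ref{thm-right} applies to the opposite monoid. There $t\backslash s$ is the element $s/t$, and it is represented by the reverse of $f(s,t)$. Passing to the opposite group exchanges $*$ and $*^{-1}$ in the Dehn quandle, so the action of the reverse of a word $w$ becomes the action of $w^{-1}$. Hence $\dq(S^G)$ has the defining relations
$$t^{-1}\cdot\alpha'(s,t)=s,\qquad f(s,t)^{-1}\cdot\beta'(s,t)=t,\qquad\big(f(s,t)t\big)^{-1}\cdot u=\big(f(t,s)s\big)^{-1}\cdot u.$$
The first two families are (1) and (2). The third is equivalent to (3), since two automorphisms agree on the generators exactly when their inverses do.
\end{proof}

\subsection{An example}
We recover the presentation of spherical Artin quandles from \cite[Example 2.29]{DRS}.

\begin{example}
Let $M$ be an Artin monoid of spherical type with standard generators $S$, and write $(st)_m$ for the alternating word $sts\cdots$ of length $m$. This monoid is right Gaussian, and $s\vee t=(st)_m=(ts)_m$ for $s\neq t$, where $m=m_{st}$ (see \cite{BS}). Take $f(s,t)=(ts)_{m-1}$. Conditions (i)--(iii) hold, $\beta(s,t)$ is the last letter of $(ts)_m$, and there are no relations (1) in Theorem \ref{thm-right}.
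\par

We have $R_{\varphi(q)}\varphi=\varphi R_q$ for every quandle automorphism $\varphi$. So relation (2) implies that the words $sf(s,t)$ and $f(s,t)\beta(s,t)=tf(t,s)$ act alike, which is relation (3). The defining relations of $\dq(S^G)$ are therefore
$$\underbrace{s*t*\cdots*t}_{m_{st}\text{ terms}}=s\quad(m_{st}\text{ even}),\qquad\underbrace{t*s*\cdots*t}_{m_{st}\text{ terms}}=s\quad(m_{st}\text{ odd}).$$
\end{example}
\medskip

\section{Presentations of Dehn quandles from centralisers}\label{sec-general}

The second presentation of Dhanwani, Raundal and Singh \cite[Theorem 3.1]{DRS} needs only Lemma \ref{lem-action}. The conjugating words below may be chosen independently of one another.

\begin{theorem}\label{thm-centraliser}
Let $G=\langle S\mid R\rangle$. For each $s\in S$, let $A_s$ be a set of words generating the centraliser $\C_G(s)$. Whenever $s,t\in S$ are conjugate in $G$, choose a word $c(t,s)$ with $c(t,s)\,s\,c(t,s)^{-1}=t$. Then $\dq(S^G)$ is presented by the generators $S$ and the relations
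\begin{enumerate}[(1)]
\item $r\cdot s=s$\quad for $s\in S$ and $r\in R$,
\item $w\cdot s=s$\quad for $s\in S$ and $w\in A_s$,
\item $c(t,s)\cdot s=t$\quad for conjugate $s,t\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be the quandle so presented. The relations hold in $\dq(S^G)$, which gives a homomorphism $\pi\colon Q\to\dq(S^G)$. By (1), the group $G$ acts on $Q$, and by (2), the subgroup $\C_G(s)$ fixes $s$. If $\pi(g\cdot s)=t\in S$, then $gsg^{-1}=t$, so that $g\in c(t,s)\C_G(s)$. Relation (3) now gives $g\cdot s=t$. Since $Q=G\cdot S$, we have $\pi^{-1}(S)=S$, and $\pi$ is an isomorphism by Lemma \ref{lem-action}.
\end{proof}

\end{document}
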